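\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Phase transitions in layered systems:\\ a short proof by percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fontes, Marchetti, Merola, Presutti and Vares proved that Ising chains with
a Kac potential of range $\ga^{-1}$, coupled by a vertical nearest neighbor
interaction $\ga^A$, have a phase transition at any temperature below the
mean field critical one, once $\ga$ is small. We give a short proof of
their whole theorem, including the limits of the magnetization and of the
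periodic Gibbs measures. It uses only the random-cluster representation and
classical properties of ferromagnets.
\end{abstract}

\section{Introduction}

Put a spin $\si_v=\pm1$ at each site $v=(x,i)$ of $\Z\times\Z$, and call
the horizontal lines ``layers''. Let $J$ be a smooth even probability
density on $\R$ which vanishes outside $(-1,1)$. Given $\beta>1$, $A\ge2$
and $\ga>0$, set $\eps=\ga^A$ and
\begin{equation}\label{1.1}
K(v,w)=\begin{cases}
\beta\ga J(\ga(x-y)) & \text{if } v=(x,i),\ w=(y,i),\ x\ne y,\\
\beta\eps & \text{if } v-w=(0,\pm1),\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
The layered system of \cite{FMMPV} has Gibbs weight
$\exp\{\sum K(v,w)\si_v\si_w\}$, the sum being over unordered pairs. We
write $\mu^\pm_{\ga,\La}$ for the Gibbs measures in a finite set $\La$ with
plus and minus boundary conditions, $\mu^\pm_\ga$ for their thermodynamic
limits, and $\mu^{\rm per}_{\ga,\La}$ for the Gibbs measure in a square
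$\La$ with periodic boundary conditions. Let $m_\beta$ be the positive root
of $m=\tanh(\beta m)$.

\begin{thm}[\cite{FMMPV}]\label{thm1}
For any $\beta>1$ and $A\ge 2$ there is $\ga_0>0$ such that, for
$0<\ga<\ga_0$, we have $\mu^+_\ga\ne\mu^-_\ga$ and
\begin{equation}\label{1.2}
\mu^{\rm per}_{\ga,\La}\to\tfrac12(\mu^+_\ga+\mu^-_\ga)
\quad\text{weakly as }\La\to\R^2 .
\end{equation}
Moreover, at every site $v$,
\begin{equation}\label{1.3}
\lim_{\ga\to0}\mu^\pm_\ga(\si_v)=\pm m_\beta .
\end{equation}
\end{thm}

The proof in \cite{FMMPV} follows the contour method for Kac potentials
\cite{CP,BZ,presutti}, in which the phases are recognized by local
magnetizations close to $\pm m_\beta$. It needs the approximation of
partition functions by the Lebowitz--Penrose functional, two variational
theorems on that functional from \cite{presutti}, and an analysis of the
stripes along which adjacent layers are in opposite phases. The limit
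\eqref{1.2} is then taken from the theory in \cite{BMP,presutti}.

All this can be avoided, because the Peierls argument does not need to know
$m_\beta$. It is enough to find clusters of \emph{some} positive density.
We split each coupling into a large part and two small ones, and use them
in turn.

\begin{itemize}
\item The large part creates random-cluster components of size $c/\ga$ on
the scale of the interaction range. This follows from two applications of
Jensen's inequality, and it is where the Peierls bound uses $\beta>1$.

\item The first small part glues these components together, along the
layers and across them. The outcome is a site percolation on $\Z^2$ with
density close to one.

\item Through the second small part, the glued cluster acts on the other
spins as a positive magnetic field. Such a field selects the positive root
of the mean field equation, which gives \eqref{1.3}. It also selects the
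plus state, which gives \eqref{1.2}.
\end{itemize}

\noindent{\bf Comments.}
Gluing clusters with a reserve of bonds is the ``sprinkling'' method of
\cite{AKS}; see \cite{BJR} for its use in spread-out percolation, and
\cite{pisztora,severo} for block arguments in the random-cluster model.
The layered system was compared with independent percolation in \cite{MVX},
in order to exclude a phase transition at $\beta=1$ for small $\eps$. The
approximate mean field equation \eqref{5.1} is of the kind obtained by
Chatterjee \cite[Section 3.4]{chatterjee}. That a weak boundary field
selects the plus state (Lemma \ref{lem3}, which we reprove) is due to
Lebowitz \cite{lebowitz} and to Messager, Miracle-Sol\'e and Pfister
\cite{MMP}. The idea of producing such a field from good blocks is
Bodineau's \cite{bodineau}. The limit \eqref{1.2} also follows from
Raoufi's classification of translation invariant states \cite{raoufi},
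which we do not use.

\section{Bonds and blocks}

Throughout, $\ga$ is small enough, and $c,C$ are positive constants which
depend only on $\beta$ and $J$ and may change from line to line. We drop
$\ga$ from the notation for measures and write $\si_S=\prod_{v\in S}\si_v$.
Two sites ``interact'' if $K(v,w)>0$. Note that
\begin{equation}\label{2.1}
\max K\le C\ga,\qquad \hat K:=\sum_w K(0,w)\to\beta\quad\text{as }\ga\to0 .
\end{equation}

A ``ferromagnet'' is a finite Ising system with nonnegative pair couplings
and fields. Infinite values are allowed: they identify two spins, or freeze
a spin to $+1$. We recall three classical facts \cite[Chapter 3]{FV}. In a
ferromagnet, $\langle\si_S\rangle$ is nonnegative and increases with each
coupling and each field (Griffiths). The law of the spins increases
stochastically with the fields (FKG). The measures $\mu^+_\La$ converge to
the translation invariant DLR measure $\mu^+$ along any sequence of finite
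sets which eventually contain every site.

\medskip\noindent{\bf Bonds.}
Fix $\delta>0$ with $(1-2\delta)\beta>1$. Join each interacting pair by a
\emph{red} bond of strength $(1-2\delta)K(v,w)$ and a \emph{blue} bond of
strength $\delta K(v,w)$. A coupling $\delta K(v,w)$ is left over. Draw
$\si$ from $\mu^+_\La$ or from $\mu^{\rm per}_\La$. Then, independently,
open each bond $b$ whose two spins agree with probability $1-e^{-2K_b}$,
where $K_b$ is its strength. All other bonds are closed, except that in the
plus case the bonds with both ends outside $\La$ are declared open. Call
$\PP$ the joint law.

For a finite set $E$ of bonds, let $\phi_E$ be the law of the bonds when
the same construction is applied to the Ising system with free boundary
conditions whose only couplings are the $K_b$, $b\in E$. This is the free
random-cluster measure with $q=2$. The following properties are standard
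\cite[Chapters 1, 3, 4]{grimmett}.

\begin{itemize}
\item[(F1)] Given the states of a set of bonds, the spins form the
ferromagnet obtained by subtracting the strengths of these bonds from the
couplings and identifying the two ends of each open one.
\item[(F2)] Given the states of all bonds outside $E$, the bonds in $E$
stochastically dominate $\phi_E$.
\item[(F3)] Under $\phi_E$, decreasing events are positively correlated.
Also, $\phi_E$ dominates the product measure in which $b$ is open with
probability $\tanh K_b$.
\end{itemize}

\noindent{\bf Cells.}
Choose $0<d<r_0$ such that $J>0$ on $[r_0-d,r_0+d]$, and set
$\ell=\lfloor d/\ga\rfloor$, $r=\lfloor r_0/\ga\rfloor$. A ``cell'' is an
interval of $\ell$ sites in a layer. For any cell $B$,
\begin{equation}\label{2.2}
K(v,w)\ge c\ga\qquad\text{for all } v\in B,\ w\in B+(r,0).
\end{equation}
An integer $R$ and a number $\kappa>0$, both independent of $\ga$, will be
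fixed in Lemma \ref{lem1}. Let $W(B)$ be the interval obtained by extending
$B$ by $R\ell$ sites on each side. Among the clusters of the open red bonds
inside $W(B)$, pick by a fixed rule one with the most sites in $B$. Its
intersection with $B$ is the ``marked set'' $M(B)$. We call $B$ ``rich'' if
$|M(B)|\ge\kappa\ell$.

\medskip\noindent{\bf Blocks.}
Let $n=\lceil1/\eps\rceil$ and $L=nr$. The ``block'' $z=(j,i)\in\Z^2$ is
the interval $[jL,(j+1)L)\times\{i\}$. It contains $n$ ``standard'' cells,
those of the form $[kr,kr+\ell)\times\{i\}$ with $k\in\Z$. Let $|\cdot|$ be
the sup norm and $U_z$ the union of the $25$ blocks $z'$ with
$|z'-z|\le2$.

The block $z$ is ``good'' if all standard cells of the nine blocks $z'$
with $|z'-z|\le1$ are rich, and their marked sets are all connected to each
other by open bonds inside $U_z$. Otherwise it is ``bad''. Since
$L\ge R\ell$, this depends only on the bonds inside $U_z$. By construction,
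\emph{the marked sets along a path of good blocks lie in a single open
cluster}.

In the periodic case we only look at the blocks in a fixed box, and take
$\La$ so large that a neighborhood of this box does not wrap around the
torus.

\section{Cluster bounds}

This section is devoted to the following estimate, which is uniform in
$\La$.

\begin{thm}\label{thm2}
Given the states of all bonds not inside $U_z$, the block $z$ is bad with
probability at most $e^{-c/\ga}$.
\end{thm}

We start with a single cell.

\begin{lem}\label{lem1}
There are $R$ and $\kappa>0$ such that, given the states of all bonds other
than the red ones inside $W(B)$, a cell $B$ is rich with probability at
least $1-e^{-c/\ga}$.
\end{lem}

\begin{proof}
Let $W$ be an interval made of $R$ consecutive cells, and $E$ the set of
red bonds inside $W$. Put
\[
H(\si)=\sum_{b=\{v,w\}\in E}K_b\,\si_v\si_w,\qquad
Z=2^{-|W|}\sum_\si e^{H(\si)} .
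\]
The red bonds at a site farther than $1/\ga$ from the ends of $W$ have
total strength $(1-2\delta)\beta+o(1)$. We can therefore fix $R$ and
$\beta'>1$ so that $\sum_{b\in E}K_b\ge\beta'|W|/2$. Jensen's inequality,
applied with independent spins of mean $u$, gives
\[
\log Z\ge |W|\Big(\frac{\beta'u^2}{2}-I(u)\Big),
\]
where
$I(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)=\frac{u^2}2+O(u^4)$.
Taking $u$ small, we get $Z\ge e^{2f|W|}$ for some $f>0$ independent of
$\ga$.

Let $\langle\cdot\rangle$ be the joint expectation for spins with weight
$e^H$ and for their bond configuration $\omega$, whose law is $\phi_E$. Let
$\mathcal S$ be the event that no cluster has $\kappa\ell$ or more sites in
any one of the $R$ cells. On $\mathcal S$ every cluster has fewer than
$\kappa|W|$ sites. Given $\omega$, the clusters carry independent symmetric
signs, so on $\mathcal S$
\[
\langle H\mid\omega\rangle
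=\sum_{b=\{v,w\}\in E}K_b\,\mathbf 1_{\{v,w\text{ connected}\}}
\le C\ga\,\kappa|W|^2\le f|W| ,
\]
provided $\kappa$ is fixed small enough; here we used $\ga|W|\le Rd$. By
Jensen's inequality again,
\[
e^{-2f|W|}\ge\frac1Z=\langle e^{-H}\rangle\ge\phi_E(\mathcal S)\,e^{-f|W|}.
\]
Thus $\phi_E(\mathcal S)\le e^{-fR\ell}$. Now $\mathcal S$ is the
intersection of $R$ decreasing events, one for each cell, so by (F3) one of
them has probability at most $e^{-f\ell}$. Translate $W$ so that the
corresponding cell becomes $B$. Then $W\subset W(B)$, and the lemma follows
from (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lem1}, the $9n$ standard cells in the definition of a good
block are all rich, except with probability $9ne^{-c/\ga}$. Condition also
on the red bonds, and suppose that these cells are rich. The marked sets
are now fixed. By (F2) and (F3), it suffices to connect them when the blue
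bonds inside $U_z$ are independent and open with probabilities $\tanh K_b$.

\emph{Along a layer.} The marked sets of two consecutive standard cells are
joined by at least $(\kappa\ell)^2$ blue bonds. By \eqref{2.2}, the
probability that all of them are closed is at most
$(1-c\ga)^{(\kappa\ell)^2}\le e^{-c/\ga}$.

\emph{Across layers.} Let $B_1,\dots,B_n$ be the standard cells of a block,
from left to right, and $B'_1,\dots,B'_n$ those of the block just above it.
For $v\in B_j$ with $j\ge2$, let $v'$ be the site above $v$. Consider the
event that there are open blue bonds from $M(B_{j-1})$ to $v$, from $v$ to
$v'$, and from $v'$ to $M(B'_{j-1})$. Its probability is at least
\[
\big(1-(1-c\ga)^{\kappa\ell}\big)^2\tanh(\delta\beta\eps)\ge c\eps .
\]
These $(n-1)\ell$ events depend on disjoint sets of bonds. As $n\eps\ge1$,
the probability that none occurs is at most
$(1-c\eps)^{(n-1)\ell}\le e^{-c/\ga}$.

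There are fewer than $9n$ connections of the first kind and six of the
second to be made. Hence $z$ is bad with probability at most
$Cne^{-c/\ga}$, and $n\le2\ga^{-A}$.
\end{proof}

\noindent{\bf Remark.}
The last line is the only place where we need a lower bound on $\eps$.
Elsewhere we only use $0<\eps\le\ga$. So the proof gives Theorem \ref{thm1}
for any $\eps=\eps(\ga)$ with $e^{-c_0/\ga}\le\eps\le\ga$, where $c_0>0$
depends only on $\beta$ and $J$.

\section{Peierls estimates}

Paths and circuits of blocks move between nearest neighbors, while
$*$-paths and $*$-circuits may also move diagonally. In the plus case, let
$\CC$ be the set of sites which lie in $\La^c$ or are connected to it by
open bonds.

\begin{thm}\label{thm3}
{\rm(i)} There is $a>0$, independent of $\ga$, such that in the plus case,
for every $\La$ and every site $v$,
\begin{equation}\label{4.1}
\PP\Big(\sum_{w\in\CC}K(v,w)\ge2a\Big)\ge1-e^{-c/\ga}.
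\end{equation}
{\rm(ii)} In the periodic case, for every $k\ge1$ and all large $\La$, with
probability at least $1-2^{-k}$ there is a circuit of good blocks around
the origin in the annulus $k<|z|\le2k$.
\end{thm}

\begin{proof}
Among any $m$ blocks, at least $m/25$ have pairwise disjoint sets $U_z$. By
Theorem \ref{thm2}, $m$ given blocks are therefore all bad with probability
at most $p^m$, where $p=e^{-c/\ga}$. There are at most
$(2m+3)^28^m\le200^m$ $*$-paths of $m$ distinct blocks which start in
$|z|\le m+1$. So the probability that one of them consists of bad blocks is
at most $(200p)^m$, and $200p\le\frac12$.

If the circuit in (ii) does not exist, a $*$-path of bad blocks crosses the
annulus. Taking $m=k$ proves (ii).

In (i) we may translate $\La$ and suppose that $v=(-r,0)$. If the block $0$
is not on an infinite path of good blocks, then it is bad or surrounded by
a $*$-circuit of bad blocks. This has probability at most
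$\sum_{m\ge1}(200p)^m\le400p$. Otherwise the cell $[0,\ell)\times\{0\}$ is
rich and its marked set lies in $\CC$. By \eqref{2.2}, the sum in
\eqref{4.1} is then at least $c\ga\kappa\ell$, which is bounded below by a
constant $2a>0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\noindent{\bf The magnetization.}
Let $h_v=\sum_wK(v,w)\si_w$ be the local field at $v$. We first show that
it is typically bounded away from zero.

\begin{lem}\label{lem2}
With $a$ as in Theorem \ref{thm3}, $\mu^+(h_0<a)\le e^{-c/\ga}$.
\end{lem}

\begin{proof}
It suffices to prove this for $\mu^+_\La$. Except with probability
$C\ga^{-1}e^{-c/\ga}$, the event in \eqref{4.1} occurs at the origin and at
all sites which interact with it. Condition on all the bonds and suppose
that this is the case. Then
\[
h_0\ge2a+X,\qquad X:=\sum_{v\notin\CC}K(0,v)\si_v .
\]
By (F1) the spins form a ferromagnet $\langle\cdot\rangle$ with the
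leftover couplings $\delta K$, in which $\CC$ is frozen to $+1$. So each
spin appearing in $X$ feels a field of at least $2a\delta$. Let
$\lambda=2a\delta/\max K\ge c/\ga$. Lowering these fields by
$\lambda K(0,v)$ yields another ferromagnet $\langle\cdot\rangle'$. By the
inequalities of Jensen and Griffiths,
\[
\langle e^{-\lambda X}\rangle=\frac1{\langle e^{\lambda X}\rangle'}
\le e^{-\lambda\langle X\rangle'}\le1 .
\]
Hence $X<-a$ has conditional probability at most $e^{-\lambda a}$.
\end{proof}

By the DLR equations, $\xi_v:=\si_v-\tanh h_v$ has mean zero given all the
spins other than $\si_v$. For $w\ne v$, deleting the term $K(w,v)\si_v$
from $h_w$ changes $\xi_w$ by at most $K(v,w)$ and turns it into a function
of those other spins. Therefore $|\mu^+(\xi_v\xi_w)|\le2K(v,w)\le C\ga$.
Using \eqref{2.1} and $|\xi_v|\le2$, we obtain
\begin{equation}\label{5.1}
h_0=\sum_vK(0,v)\tanh h_v+Y,\qquad
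Y:=\sum_vK(0,v)\xi_v,\quad \mu^+(Y^2)\le C\ga .
\end{equation}
For real $t$ define
\[
\Delta^+(t)=\limsup_{\ga\to0}\mu^+\big((h_0-t)_+\big),\qquad
\Delta^-(t)=\limsup_{\ga\to0}\mu^+\big((t-h_0)_+\big).
\]
Subtract $\hat K\tanh t$ from both sides of the first identity in
\eqref{5.1}. Since $\tanh$ is increasing and $1$-Lipschitz, $\mu^+$ is
translation invariant, and $\hat K\to\beta$, we find
\[
\Delta^\pm(\beta\tanh t)\le\beta\,\Delta^\pm(t).
\]
We have $\Delta^-(a)=0$ by Lemma \ref{lem2}, and $\Delta^+(\beta)=0$
because $|h_0|\le\hat K$. The iterates of $t\mapsto\beta\tanh t$ converge
to $\beta m_\beta$ from any $t>0$, and the functions $\Delta^\pm$ are
continuous. Hence $\Delta^+(\beta m_\beta)=\Delta^-(\beta m_\beta)=0$, and
\[
\mu^+(\si_0)=\mu^+(\tanh h_0)\to\tanh(\beta m_\beta)=m_\beta .
\]
By spin flip symmetry this proves \eqref{1.3}. In particular
$\mu^+\ne\mu^-$ for small $\ga$.

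\medskip\noindent{\bf The periodic measures.}
From now on $\ga$ is small and fixed. For a finite set $D$, let
$\partial D$ be the set of sites of $D$ which interact with $D^c$. Let
$\nu_{D,s}$ be the Gibbs measure in $D$ with free boundary conditions and a
field $s$ on $\partial D$.

\begin{lem}\label{lem3}
If the finite sets $D_k$ eventually contain every site, then
$\nu_{D_k,s}\to\mu^+$ weakly for every $s>0$.
\end{lem}

\begin{proof}
Let $v\in D\setminus\partial D$. For $s\ge\hat K$, Griffiths' inequality
gives
\begin{equation}\label{5.2}
\mu^+_D(\si_v)\le\nu_{D,s}(\si_v)\le\mu^+_{D\setminus\partial D}(\si_v),
\end{equation}
and both bounds tend to $\mu^+(\si_v)$ along $D_k$. The Lee--Yang theorem
\cite{LY} states that the polynomial
\[
P=\sum_{\si\in\{\pm1\}^D}\exp\Big\{\sum_{\{w,w'\}\subset D}
K(w,w')\si_w\si_{w'}\Big\}\prod_{w:\,\si_w=-1}t_w
\]
does not vanish when all $|t_w|<1$. Write $P=P_++t_vP_-$, with $P_\pm$
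independent of $t_v$. It follows that $|P_-|\le|P_+|$ when all $|t_w|<1$,
and by continuity when all $|t_w|\le1$. Put $t_w=t$ on $\partial D$ and
$t_w=1$ elsewhere. Then $\rho_D(t)=P_-/P_+$ is a rational function bounded
by $1$ in the unit disc, hence holomorphic there, and
\[
\rho_D(e^{-2s})=\frac{\nu_{D,s}(\si_v=-1)}{\nu_{D,s}(\si_v=1)} .
\]
By \eqref{5.2}, $\rho_{D_k}$ converges to a constant on
$(0,e^{-2\hat K}]$, and by Vitali's theorem it does so in the whole disc.
Thus $\nu_{D_k,s}(\si_v)\to\mu^+(\si_v)$ for all $s>0$. Finally,
$\nu_{D_k,s}$ is stochastically smaller than
$\mu^+_{D_k\setminus\partial D_k}$. In a monotone coupling of the two, the
spins at any given site therefore differ with probability tending to zero.
\end{proof}

For $|S|$ odd, both measures in \eqref{1.2} give $\si_S$ mean zero. So we
must show that $\mu^{\rm per}_\La(\si_S)\to\mu^+(\si_S)$ for $|S|$ even.
Freezing to $+1$ the spins outside a large box gives
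$\limsup_\La\mu^{\rm per}_\La(\si_S)\le\mu^+(\si_S)$, and only the lower
bound remains.

Take $k$ large, and consider the event that $\Ga$ is the outermost of the
circuits in Theorem \ref{thm3}(ii). Let $D$ be the union of the blocks
enclosed by $\Ga$, with all the sets $U_z$, $z\in\Ga$, removed. It contains
the blocks with $|z|\le k-2$. A $*$-path from the inside of $\Ga$ to the
outside must meet $\Ga$, so $D$ is disjoint from $U_z$ for every $z$ on or
outside $\Ga$. Our event thus depends only on the bonds with both ends
outside $D$, and we condition on these bonds.

By (F1) we obtain a ferromagnet $\langle\cdot\rangle$ with no field, whose
couplings are $K$ inside $D$ and at least $\delta K$ elsewhere. In it all
the marked sites of $\Ga$ carry the same spin. Since $|S|$ is even, we may
freeze this spin to $+1$. We claim that
\begin{equation}\label{5.3}
\langle\si_S\rangle\ge\nu_{D,s}(\si_S)
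\end{equation}
for some $s>0$ which may depend on $\ga$, but not on $k$, $\Ga$, $\La$ or
the bonds.

Each $v\in\partial D$ interacts with a site outside $D$. That site is in a
block $*$-adjacent to one of $D$, so it is enclosed by $\Ga$ and lies in
some $U_z$, $z\in\Ga$. The interactions make $U_z$ a connected graph,
because by \eqref{2.2} they include the horizontal steps $r$ and $r+1$.
Hence $v$ is joined to a marked site of $\Ga$ by a path of at most $|U_z|$
interacting pairs, none of them inside $D$. Choose one such path for each
$v$. As their lengths are bounded, any pair is used by at most $N=N(\ga)$
paths.

Give each path its own copies of its intermediate spins, and the coupling
$\delta K/N$ on each of its steps. Erase all other couplings which are not
inside $D$. This can only lower $\langle\si_S\rangle$, since we recover the
original system by raising couplings, some of them to infinity. Summing
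over the intermediate spins turns the path from $v$ into a field $s_v$ at
$v$, where $\tanh s_v$ is the product of $\tanh(\delta K/N)$ along the
path. These fields have a lower bound $s>0$ depending only on $\ga$, and
\eqref{5.3} follows.

Let $D_k$ minimize $\nu_{D,s}(\si_S)$ among the finitely many possible sets
$D$. When there is no circuit, the expectation of $\si_S$ given the bonds
is still nonnegative, by (F1). So Theorem \ref{thm3}(ii) and \eqref{5.3}
give
\[
\liminf_{\La\to\R^2}\mu^{\rm per}_\La(\si_S)\ge(1-2^{-k})\,\nu_{D_k,s}(\si_S).
\]
By Lemma \ref{lem3} the right hand side tends to $\mu^+(\si_S)$ as
$k\to\infty$. This proves \eqref{1.2} and completes the proof of Theorem
\ref{thm1}. \qed

\begin{thebibliography}{99}

\bibitem{AKS} M. Ajtai, J. Koml\'os, E. Szemer\'edi: Largest random
component of a $k$-cube. Combinatorica {\bf 2} (1982), 1--7.

\bibitem{bodineau} T. Bodineau: Translation invariant Gibbs states for the
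Ising model. Probab. Theory Related Fields {\bf 135} (2006), 153--168.

\bibitem{BJR} B. Bollob\'as, S. Janson, O. Riordan: Spread-out percolation
in $\R^d$. Random Structures Algorithms {\bf 31} (2007), 239--246.

\bibitem{BZ} A. Bovier, M. Zahradn\'\i k: The low-temperature phase of
Kac-Ising models. J. Stat. Phys. {\bf 87} (1997), 311--332.

\bibitem{BMP} P. Butt\`a, I. Merola, E. Presutti: On the validity of the
van der Waals theory in Ising systems with long range interactions. Markov
Process. Related Fields {\bf 3} (1997), 63--88.

\bibitem{CP} M. Cassandro, E. Presutti: Phase transitions in Ising systems
with long but finite range interactions. Markov Process. Related Fields
{\bf 2} (1996), 241--262.

\bibitem{chatterjee} S. Chatterjee: Concentration inequalities with
exchangeable pairs. Ph.D. thesis (2005), arXiv:math/0507526.

\bibitem{FMMPV} L. R. Fontes, D. H. U. Marchetti, I. Merola, E. Presutti,
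M. E. Vares: Phase transitions in layered systems. J. Stat. Phys.
{\bf 157} (2014), 407--421; arXiv:1406.3293.

\bibitem{FV} S. Friedli, Y. Velenik: \emph{Statistical Mechanics of Lattice
Systems}. Cambridge University Press, 2017.

\bibitem{grimmett} G. Grimmett: \emph{The Random-Cluster Model}. Springer,
2006.

\bibitem{lebowitz} J. L. Lebowitz: Thermodynamic limit of the free energy
and correlation functions of spin systems. In \emph{Quantum Dynamics:
Models and Mathematics} (L. Streit, ed.), Springer, 1976, 201--220.

\bibitem{LY} T. D. Lee, C. N. Yang: Statistical theory of equations of
state and phase transitions II. Phys. Rev. {\bf 87} (1952), 410--419.

\bibitem{MMP} A. Messager, S. Miracle-Sol\'e, C.-E. Pfister: On classical
ferromagnets with a complex external field. J. Stat. Phys. {\bf 34} (1984),
279--286.

\bibitem{MVX} T. Mountford, M. E. Vares, H. Xue: Critical scaling for an
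anisotropic percolation system on $\Z^2$. arXiv:1904.11030.

\bibitem{pisztora} A. Pisztora: Surface order large deviations for Ising,
Potts and percolation models. Probab. Theory Related Fields {\bf 104}
(1996), 427--466.

\bibitem{presutti} E. Presutti: \emph{Scaling Limits in Statistical
Mechanics and Microstructures in Continuum Mechanics}. Springer, 2009.

\bibitem{raoufi} A. Raoufi: Translation-invariant Gibbs states of the Ising
model: general setting. Ann. Probab. {\bf 48} (2020), 760--777.

\bibitem{severo} F. Severo: Slab percolation for the Ising model revisited.
arXiv:2312.06831.

\end{thebibliography}

\end{document}
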